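\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bbf}{\mathbf{f}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\lcm}{lcm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exa}[theo]{Example}
\theoremstyle{remark}
\newtheorem*{note}{Note}
\numberwithin{equation}{section}

\begin{document}
\title{BALANCED WORDS BEYOND PALINDROMIC RICHNESS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\hrule
\begin{abstract}
Glen, Justin, Widmer, and Zamboni proved that every recurrent balanced word of palindromic defect $0$ is episturmian. We classify the recurrent balanced words of finite defect and compute their defects. It follows that, on $k\ge3$ letters, defect less than $\lfloor 2^k/3\rfloor$ already forces such a word to be episturmian. This threshold is optimal for every $k$.

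We then drop all hypotheses on palindromes. We show that a recurrent balanced word on $k$ letters is either a shuffle of two constant gap words or periodic with period less than $(4k)^{11}2^k$. The base $2$ is optimal. For letter frequencies, this proves a conjecture of Brauner, Crama, Delaporte, Jost, and Libralesso up to a polynomial factor. In particular, each alphabet carries only finitely many exceptional frequency vectors.
\medskip

\noindent{\bf Keywords:} balanced word; palindromic defect; episturmian word; constant gap word; Beatty sequence.

\noindent MSC (2020): 68R15, 11B25.
\end{abstract}
\hrule

\section{Introduction}

A finite word $w$ has at most $|w|+1$ distinct palindromic factors \cite{DJP}, and the number by which it misses this bound is its \emph{defect} \cite{BHNR}. A.~Glen, J.~Justin, S.~Widmer, and L.Q.~Zamboni \cite{GJWZ} made a systematic study of the infinite words of defect $0$, called \emph{rich}, and of those of finite defect, called \emph{almost rich}. One of their main results \cite[Theorem~5.2]{GJWZ} identifies the recurrent balanced rich words with the balanced episturmian words, which had been listed by G.~Paquin and L.~Vuillon \cite{PV}. They extended it to words in which all complete returns to letters are palindromes. For balanced words with few non-palindromic complete returns, they proved a weaker alternative: the word is episturmian or two letters have the same frequency \cite[Theorem~5.16]{GJWZ}.

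A motivation for this work was \emph{Fraenkel's conjecture} \cite{F} on balanced words with distinct letter frequencies, of which H.~Tan and Y.~Zhang \cite{TZ} have recently given a computer-assisted proof. Their theorem does not apply when frequencies are repeated. In that generality, R.L.~Graham \cite{G} and P.~Hubert \cite{H} showed that the \emph{aperiodic} recurrent balanced words are colourings of Sturmian words by two constant gap words. For the periodic case, N.~Brauner, Y.~Crama, E.~Delaporte, V.~Jost, and L.~Libralesso \cite{BCDJL} conjectured that a balanced word on $k$ letters either arises in the same way from a binary balanced word or has period at most $2^k-1$. They determined the frequency vectors for $k=4$, gave tentative lists for $k\le6$, and observed that their conjecture would leave only finitely many exceptions for each $k$. To our knowledge, even this finiteness has remained open.

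After the preliminaries of Section~\ref{S:basic}, we classify in Section~\ref{S:almost} all recurrent balanced almost rich words and give a formula for their defect (Theorem~\ref{T:almost}). As a consequence, on $k\ge3$ letters the hypothesis ``defect $0$'' in the theorem of Glen \emph{et al.}\ can be replaced by ``defect less than $\lfloor2^k/3\rfloor$'', and by no larger bound (Corollary~\ref{C:gap}).

In Section~\ref{S:long} we treat arbitrary recurrent balanced words. We prove that, unless the period is less than $(4k)^{11}2^k$, the alphabet splits into two parts, each of which carries a constant gap word (Theorem~\ref{T:long}). This gives the conjecture of Brauner \emph{et al.}\ for frequency vectors, up to the factor $(4k)^{11}$. For individual words their first alternative has to be relaxed, because the underlying binary word need not be balanced (Example~\ref{E:shuffle}). Our proofs use neither \cite{TZ} nor any computer calculation.

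\subsection{Notation and terminology}

A word \emph{on $k$ letters} contains exactly $k$ distinct letters. It is \emph{balanced} if, for each letter, the numbers of occurrences in any two factors of equal length differ by at most $1$. A \emph{gap} of a letter is the difference between two consecutive positions of that letter. The \emph{projection} of a word on a set $S$ of letters is obtained by deleting the letters outside $S$.

An infinite word is \emph{recurrent} if each factor occurs infinitely often. A recurrent word that is ultimately periodic is periodic. We identify a periodic word with its two-sided extension $\bw=(w_n)_{n\in\ZZ}$, and \emph{the period} is the least one. Such a word is \emph{symmetric} if, for some integer $c$, we have $w_{c-n}=w_n$ for all $n$.

In a \emph{constant gap word}, the positions of each letter form a residue class. To \emph{colour} a letter is to replace its successive occurrences by the successive letters of a constant gap word over a new alphabet. The \emph{Fraenkel words} are $F_1=1$ and $F_j=F_{j-1}jF_{j-1}$. We write $\bbf_j$ for the balanced periodic word $\cdots F_jF_j\cdots$, with the letter $j$ at the origin.

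The defect $D(\bw)$ of an infinite word is the supremum of the defects of its factors. The numbers of factors and of palindromic factors of length $n$ are denoted by $\cC(n)$ and $\cP(n)$. For episturmian words, all of which are rich, we refer to \cite{DJP}. Lastly, $\{\xi\}$ is the fractional part of a real number $\xi$, and $\langle\xi\rangle$ is the nearest integer when $\xi\notin\ZZ+\frac12$.

\section{Definitions and basic properties}\label{S:basic}

We shall use the following published results.

\begin{itemize}
\item[(K1)] A periodic subset of $\ZZ$ of density $\alpha>0$ has a balanced indicator word if and only if it consists of the numbers $\lfloor r/\alpha+\beta\rfloor$, $r\in\ZZ$, for some real $\beta$ (see \cite[Chapter~2]{L}).
\item[(K2)] An aperiodic recurrent balanced word is obtained by colouring the two letters of a Sturmian word, possibly with a single colour \cite{G,H}.
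\item[(K3)] Deleting a letter of frequency at least $1/3$ from a balanced word leaves a balanced word \cite[Lemma~6]{T}.
\item[(K4)] The set of factors of a recurrent almost rich word is closed under reversal, and a periodic almost rich word is symmetric \cite[Proposition~4.4 and Theorem~4.3]{GJWZ}.
\item[(K5)] If the set of factors of $\bw$ is closed under reversal, then
\[
2D(\bw)=\sum_{n\ge0}\bigl(\cC(n+1)-\cC(n)+2-\cP(n)-\cP(n+1)\bigr),
\]
and all terms are non-negative \cite{BMP,BPS,BR}.
\item[(K6)] If $r$ residue classes cover $2^r$ consecutive integers, then they cover $\ZZ$ \cite{CV}.
\item[(K7)] Consider a finite cover of $\ZZ$ by residue classes, none of them redundant. Let $Q$ be the least common multiple of the moduli and let $d\ne Q$ be a divisor of $Q$. Then at least $1+\log_2(Q/d)$ of the classes have a modulus that does not divide $d$ \cite{S85}. (Simpson's bound is the larger number $1+\sum a_\ell(\ell-1)$, where $Q/d=\prod\ell^{a_\ell}$ is the prime factorization.) In particular, $Q\le2^{r-1}$ if there are $r$ classes.
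\end{itemize}

\begin{note}
It is stated in \cite[Section~5]{GJWZ} that recurrent balanced words on more than two letters are periodic. The colourings in (K2) show that this is not so, and we include the aperiodic case throughout.
\end{note}

For a periodic word, we write the frequency of a letter $j$ in lowest terms as $\alpha_j=p_j/q_j$.

\begin{lem}\label{L:marks}
Let $\bw$ be periodic and balanced. There are progressions $M_j=t_j+\alpha_j^{-1}\ZZ\subset\RR\setminus\ZZ$ such that $w_n=j$ if and only if $M_j$ meets $(n-1,n)$. If $w_{c-n}=w_n$ for all $n$, then each $M_j$ can be chosen symmetric about $(c-1)/2$.
\end{lem}

\begin{proof}
Let $n_r=\lfloor r/\alpha_j+\beta\rfloor$ be the positions of $j$. The numbers $t$ such that $n_r-1<t+r/\alpha_j<n_r$ for all $r$ form an interval. Since $\alpha_j$ is rational, this interval contains every number slightly larger than $\beta-1$. In the symmetric case, $n_{r_0-r}=c-n_r$ for some $r_0$ and all $r$. The interval is then invariant under $t\mapsto c-1-t-r_0/\alpha_j$, and we take for $t_j$ the fixed point of this map.
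\end{proof}

We call the elements of $M_j$ the \emph{marks} of $j$. Each interval $(n-1,n)$ contains exactly one mark, and the period of $\bw$ is $\lcm_j q_j$. Colouring a letter splits its marks into subprogressions, so it preserves balance by (K1).

Since no non-trivial subgroup of $\RR/\ZZ$ fits in an arc of length less than $1/2$, we have:
\begin{equation}\label{e:arc}
\text{if $\xi\ZZ$ lies modulo $1$ in an arc of length less than $1/2$, then $\xi\in\ZZ$.}
\end{equation}

\begin{lem}\label{L:grid}
Let $(u_r)_{r\in\ZZ}$ be the marks of the letters of a set $S$, in increasing order. Suppose that, for some $\theta>0$, all the numbers $\theta u_r-r$ lie in an interval of length less than $1/2$. Then the projection of $\bw$ on $S$ is a constant gap word.
\end{lem}

\begin{proof}
For $j\in S$, write $t_j+l/\alpha_j=u_{r_l}$. The numbers $l\theta/\alpha_j-r_l$ lie in an interval of length less than $1/2$. By \eqref{e:arc}, $\theta/\alpha_j$ is an integer. These numbers are therefore integers, and so they are all equal.
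\end{proof}

\section{Balanced almost rich words}\label{S:almost}

Let $\nu(n)$ be the $2$-adic valuation of $n$, with $\nu(0)=\infty$.

\begin{defi}
Let $\bu$ be a periodic word with $u_{-n}=u_n$ for all $n$. Number the occurrences of the letter $u_0$ consecutively by $\ZZ$, with the number $0$ at the origin. For $r\ge1$, the \emph{central colouring} $\bu^{[r]}$ is obtained by replacing the $n$-th occurrence by the new letter $c_{\min(\nu(n),r-1)}$.
\end{defi}

The word $\bu^{[r]}$ is again symmetric about the origin, and $(\bu^{[r]})^{[2]}=\bu^{[r+1]}$ up to the names of the letters. For coprime integers $0<p<q$ with $p$ odd, let $\bb_{p,q}$ be the word over $\{x,y\}$ that has $y$ at the positions $\langle nq/p\rangle$, $n\in\ZZ$. It is balanced and symmetric about the origin.

\begin{theo}\label{T:almost}
Up to shifts and renaming of letters, the recurrent balanced almost rich words on $k\ge3$ letters are exactly the following:
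\begin{itemize}
\item[$1)$] the words $\bbf_j^{[k-j+1]}$ with $3\le j\le k$;
\item[$2)$] the words $\bb_{p,q}^{[k-1]}$ with $0<p<q$ coprime and $p$ odd.
\end{itemize}
The words in $1)$, and those in $2)$ with $p=1$, are episturmian and have defect $0$. In general,
\begin{equation}\label{e:defect}
D\bigl(\bb_{p,q}^{[k-1]}\bigr)=\left\lfloor 2^{k-3}\,\frac{q(p-1)}{p}\right\rfloor .
\end{equation}
\end{theo}

We prepare the proof with three lemmas. Two simple observations will be useful. A balanced word cannot contain both $ava$ and $bvb$ for distinct letters $a,b$, so it has at most one palindromic factor with a given odd length and a given central letter. Also, a constant gap word on two or more letters contains no square of a letter, so its non-empty palindromic factors have odd length.

\begin{lem}\label{L:periodic}
A recurrent balanced almost rich word on at least three letters is periodic.
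\end{lem}

\begin{proof}
Suppose it is aperiodic. Then $\cC(n+1)>\cC(n)$, so (K4) and (K5) give $\cP(n)+\cP(n+1)\ge3$ for all large $n$.

By (K2), the word is a colouring of a Sturmian word, and one of the two sets of colours, say $S$, has at least two elements. The projection on $S$ of a long palindromic factor is a long palindrome of odd length. Hence the factor has odd length and its central letter lies in $S$. In a periodic word, the centre of a sufficiently long palindrome is a centre of symmetry, and any two centres of symmetry differ by a multiple of half the period. Applying this to the projection on $S$, we see that at most two central letters are possible. Thus $\cP(n)+\cP(n+1)\le2$ for large $n$, a contradiction.
\end{proof}

The next lemma is the symmetric case of Fraenkel's conjecture. It has a short direct proof by the deletion and insertion method of \cite{T} and \cite[Section~5.2]{GJWZ}.

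\begin{lem}\label{L:distinct}
A symmetric periodic balanced word $\bw$ on $k\ge3$ letters with distinct frequencies is $\bbf_k$, up to shift and renaming.
\end{lem}

\begin{proof}
We use induction on $k$. At a centre of symmetry, some letter $a$ has a gap of at most $2$, so $\alpha_a>1/3$. Let $\bw'$ be obtained by deleting $a$. It is symmetric, has distinct frequencies, and is balanced by (K3). Thus it is binary or, by induction, a Fraenkel sequence. In both cases it contains the square of a letter $b$. The gaps of $b$ in $\bw'$ are then $1$ and $2$, and both occur.

Put $s=1/(1-\alpha_a)>3/2$. By (K1), applied to the positions not occupied by $a$, letters at distance $d$ in $\bw'$ are at distance $\lfloor ds\rfloor$ or $\lceil ds\rceil$ in $\bw$. So the gaps $1$ of $b$ become at most $\lceil s\rceil$ in $\bw$, and the gaps $2$ become at least $\lfloor2s\rfloor$. Now $\lfloor2s\rfloor-\lceil s\rceil\ge1$, with equality only if $s<2$ or $2<s<5/2$. Balance forces equality, and forces all these gaps to attain their bounds.

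If $s<2$, there is exactly one $a$ between any two consecutive $b$'s, so $\alpha_a=\alpha_b$. This is excluded. Hence $2<s<5/2$, and the factors $bb$ and $bcb$ of $\bw'$, where $c\ne b$, become $baab$ and $bacab$. In other words, $\bw$ is obtained from $\bw'$ by inserting $aa$ between equal neighbours and $a$ between distinct ones. This operation turns $\bbf_{k-1}$ into $\bbf_k$.

It remains to check that $\bw'$ is $\bbf_2$ when $k=3$. The factor $bbb$ cannot occur in $\bw'$, since $\bw$ cannot contain both $aabaa$ and $bacab$. So $cbbc$ occurs, and $c$ has a gap $7$ in $\bw$. The factor $cbc$ would give a gap $4$. Therefore $\bw'=\cdots bbc\,bbc\cdots$.
\end{proof}

\begin{lem}\label{L:symmetric}
Every symmetric periodic balanced word $\bw$ on $k\ge3$ letters is in the list of Theorem~$\ref{T:almost}$.
\end{lem}

\begin{proof}
By Lemma~\ref{L:distinct}, we may assume that two letters have the same frequency $\alpha$. Choose the marks symmetric about $o=(c-1)/2$, as in Lemma~\ref{L:marks}. Only two progressions of difference $1/\alpha$ have this symmetry, namely $o+\alpha^{-1}\ZZ$ and $o+\alpha^{-1}(\ZZ+\frac12)$. These must be the marks of our two letters. In particular $o\notin\ZZ$, so after a shift $c=0$.

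The union of the two progressions is a progression. Identifying the two letters therefore gives a balanced word $\bv$, symmetric about the origin, with $\bw=\bv^{[2]}$. Repeating this step, we obtain $\bw=\bu^{[r]}$, where $\bu$ is balanced, symmetric about the origin, and has distinct frequencies.

If $\bu$ has one letter, then $\bw=\bb_{1,2}^{[k-1]}$. If it has two, let $p/q$ be the frequency of $u_0$. The symmetric marks of this letter are $-\frac12+(q/p)\ZZ$. None is an integer, so $p$ is odd and $\bu=\bb_{p,q}$. If $\bu$ has $j\ge3$ letters, it is a shift of $\bbf_j$ by Lemma~\ref{L:distinct}. Its rarest letter occupies one class modulo the odd number $2^j-1$. This class is invariant under $n\mapsto-n$, so it contains $0$, and $\bu=\bbf_j$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{T:almost}$]
By Lemma~\ref{L:periodic}, (K4), and Lemma~\ref{L:symmetric}, the list contains all the words in question. Conversely, the listed words are periodic and balanced. Those in $1)$, and those in $2)$ with $p=1$, are the balanced episturmian words of \cite[Theorem~5.7 and Corollary~5.12]{GJWZ}; see also \cite{PV}. It remains to prove \eqref{e:defect}.

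Put $r=k-1$ and $\bw=\bb_{p,q}^{[r]}$. The period is $N=2^{r-1}q$. The positions $0$ and $N/2$ are centres of symmetry, and they carry the letters $c_{r-1}$ and $c_{r-2}$. Each of these two letters is thus the centre of exactly one palindromic factor of each odd length. Together these palindromes contribute $2$ to every sum $\cP(n)+\cP(n+1)$.

We count the remaining palindromic factors. A palindrome that contains a colour has a colour at its centre, because its projection on the colours has odd length. The palindromes without colours are the words $x^l$ with $0\le l<\lceil q/p\rceil$.

Now let $0\le i\le r-3$, and consider the $n$-th occurrence of $y$, where $\nu(n)=i$. The occurrences numbered $n-l$ and $n+l$ receive the same colour for $0<l<2^i$. They receive different colours for $l=2^i$, since exactly one of $n\pm2^i$ has valuation $i+1$. So a palindrome of $\bb_{p,q}$ centred at this occurrence remains a palindrome in $\bw$ if and only if it has fewer than $2^i$ letters $y$ on each side of its centre. By balance, such a palindrome of $\bb_{p,q}$ equals the one of the same length centred at the origin, so there are at most $\langle2^iq/p\rangle$ of them. All of them occur with $n=2^ip$. Hence exactly $\langle2^iq/p\rangle$ palindromic factors of $\bw$ have central letter $c_i$.

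Using $\lceil\xi\rceil+\langle\xi\rangle=\lceil2\xi\rceil$, we find that the number of remaining palindromes is
\[
R=\lceil q/p\rceil+\sum_{i=0}^{r-3}\langle2^iq/p\rangle=\lceil2^{r-2}q/p\rceil .
\]
Each is counted twice in (K5), except for the empty word, which is counted once. Therefore $2D(\bw)=(N-1)-(2R-1)$. This gives $D(\bw)=2^{r-2}q-\lceil2^{r-2}q/p\rceil$, which is \eqref{e:defect}.
\end{proof}

\begin{cor}\label{C:gap}
A recurrent balanced word on $k\ge3$ letters with defect less than $\lfloor2^k/3\rfloor$ is episturmian. The word $\bb_{3,4}^{[k-1]}$ has defect exactly $\lfloor2^k/3\rfloor$ and is not episturmian.
\end{cor}

\begin{proof}
If $p\ge3$, then $q\ge4$ and $q(p-1)/p\ge8/3$, with equality for $(p,q)=(3,4)$.
\end{proof}

\begin{exa}
The ternary words $(x(ab)^nax(ba)^nb)^\omega$ found in \cite[Section~5.3]{GJWZ} are the words $\bb_{2n+1,2n+2}^{[2]}$. By \eqref{e:defect}, their defect is $2n$.
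\end{exa}

\section{Balanced words with a long period}\label{S:long}

\begin{defi}
An infinite word is \emph{decomposable} if its alphabet can be partitioned into at most two sets such that the projection on each is a constant gap word.
\end{defi}

The words of type $2)$ in Theorem~\ref{T:almost} are decomposable, and those of type $1)$ have period $(2^j-1)2^{k-j}<2^k$. Up to a polynomial factor, this alternative holds with no assumption on palindromes.

\begin{theo}\label{T:long}
A recurrent balanced word on $k$ letters is decomposable, or is periodic with period less than $(4k)^{11}2^k$.
\end{theo}

The aperiodic case is (K2), and the case $k\le2$ is trivial. Until the end of the proof, $\bw$ is a periodic balanced word on $k\ge3$ letters, with period $N$ and with marks as in Lemma~\ref{L:marks}.

The idea is to sort the positions according to their phase relative to one frequent letter. Within each of polynomially many intervals of phases, every letter is described by a single congruence. When $N$ is large, most phases lie in intervals long enough for (K6) to apply, and this forces the marks to lie close to at most two progressions.

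\subsection{Pairs of letters}

Given letters $i$ and $j$, write $x\alpha_i=y\alpha_j=\gamma$ with $x,y$ coprime positive integers. We call $i$ and $j$ \emph{parallel} if $\gamma\le1$, and \emph{opposite} otherwise. Each letter is parallel to itself. The following is a weak form of Morikawa's criterion for disjoint Beatty sequences \cite{M,S04}; we include a proof.

\begin{lem}\label{L:pair}
If $i$ and $j$ are opposite, then $X\alpha_i+Y\alpha_j=1$ for some positive integers $X$, $Y$.
\end{lem}

\begin{proof}
The set $M_j-M_i$ is a coset of $\gamma^{-1}\ZZ$ that does not contain $0$. So there are $a,b\in M_i$ and $a',b'\in M_j$ with $a<a'$, $b'<b$, and $(a'-a)+(b-b')=1/\gamma<1$. Translation by $d=xy/\gamma$ preserves $M_i$ and $M_j$, and any two marks are separated by an integer. Thus all translates of $(a,a')$ and $(b',b)$ by multiples of $d$ contain an integer. One of these intervals is shorter than $1/2$, so $d\in\ZZ$ by \eqref{e:arc}. Note that $\alpha_i=y/d$ and $\alpha_j=x/d$.

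Write $b-a=u/\alpha_i$ and $b'-a'=v/\alpha_j$ with $u,v\in\ZZ$. Then $ux-vy=1$. Subtracting an integer of $(a,a')$ from an integer of $(b',b)$, we get an integer $n$ with $vd/x<n<ud/y$. The positive integers $X=nx-vd$ and $Y=ud-ny$ satisfy $Xy+Yx=d$, as required.
\end{proof}

\subsection{Rows}

Fix a \emph{base letter} $i$, of frequency $\alpha=p/q$ in lowest terms. In this subsection, ``parallel'' and ``opposite'' are relative to $i$. For each letter $j$, choose positive integers $x_j,y_j$ such that
\[
\theta_j:=y_j\alpha_j=
\begin{cases}
x_j\alpha,\ \text{ with }\gcd(x_j,y_j)=1, &\text{if $j$ is parallel,}\\
1-x_j\alpha &\text{if $j$ is opposite.}
\end{cases}
\]
In both cases $0<\theta_j\le1$ and $x_j\le1/\alpha$.

We say that $j$ \emph{covers} a real number $t$ if $M_j$ meets $(t-1,t]$. For an integer $n$, this means that $w_n=j$. Since $M_j$ consists of every $y_j$-th term of $t_j+\theta_j^{-1}\ZZ$, the letter $j$ covers $t$ if and only if
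\[
\{\theta_j(t-t_j)\}<\theta_j\quad\text{and}\quad\lfloor\theta_j(t-t_j)\rfloor\equiv0\pmod{y_j}.
\]
Write $\alpha t=m+s$ with $m\in\ZZ$ and $s\in[0,1)$. Put $\varphi_j(s)=\pm x_js-\theta_jt_j$, with the sign $+$ for parallel letters and $-$ for opposite ones. Call $j$ \emph{active} at $s$ if $\{\varphi_j(s)\}<\theta_j$. Then a parallel letter $j$ covers the real number $t$ if and only if it is active at $s$ and
\begin{equation}\label{e:par}
x_jm+\lfloor\varphi_j(s)\rfloor\equiv0\pmod{y_j}.
\end{equation}
An opposite letter $j$ covers the integer $t=n$ if and only if it is active at $s$ and
\begin{equation}\label{e:opp}
n-x_jm+\lfloor\varphi_j(s)\rfloor\equiv0\pmod{y_j}.
\end{equation}

The \emph{cuts} are the point $0$ and the points $s\in[0,1)$ at which some $\varphi_j(s)$ is congruent to $0$ or $\theta_j$ modulo $1$. There are at most $1+2k/\alpha$ cuts. On an open subinterval of $[0,1)$ without cuts, neither the set of active letters nor the congruences \eqref{e:par} and \eqref{e:opp} depend on $s$.

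For $0\le e<q$, \emph{row} $e$ is the set of $(n,m)\in\ZZ^2$ with $pn-qm=e$. It is a coset of $\ZZ(q,p)$, and it represents the positions $n$ for which $s=e/q$. Its point $(n,m)$ carries the letter $w_n$. We say that the row lies in a set $I\subset[0,1)$ if $e/q\in I$.

For fixed $s$, the congruence attached to $j$ defines a coset $C_j$ of a subgroup $\Lambda_j$ of index $y_j$ in $\ZZ^2$. The linear part of this congruence takes the value $q\theta_j=y_jq\alpha_j$ at $(q,p)$. So the order of $(q,p)$ modulo $\Lambda_j$ is
\[
g_j=q_j/\gcd(q,q_j).
\]
It follows that the letters occurring in a row partition it into residue classes with moduli $g_j$. It also follows that the image of $C_j$ under $(n,m)\mapsto pn-qm$ is a residue class with modulus $h_j=y_j/g_j$. For a parallel letter, $h_j=\gcd(y_j,p)$. We set
\[
L=\lcm_j g_j=N/q,\qquad H=2^k/L .
\]

\begin{lem}\label{L:count}
Let $B$ be a set of letters and $W$ a set of rows. Suppose that each letter of $B$ occurs in a row of $W$, and that no row of $W$ contains two distinct letters of $B$. Then $2^{|B|}\le H$.
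\end{lem}

\begin{proof}
Go through all the rows, starting with those of $W$. Let $G$ be the least common multiple of the $g_j$ over the letters seen so far. It grows from $1$ to $L$. Suppose a row raises it from $G$ to $G'>G$, and let $Q$ be the least common multiple of the moduli in this row. By (K7) with $d=\gcd(G,Q)$, the row contains at least $1+\log_2(G'/G)$ letters with $g_j\nmid G$. These letters have not been seen before, so at most one of them belongs to $B$. Summing over the rows gives $k-|B|\ge\log_2L$.
\end{proof}

Taking $B=\emptyset$ gives $H\ge1$. As the base letter was arbitrary,
\begin{equation}\label{e:denominator}
q_j\ge N/2^k\quad\text{for every letter $j$.}
\end{equation}

The next proof fixes digits in prime-power expansions, a familiar device in the theory of covering systems (\emph{cf.}~\cite{BFF,S85}).

\begin{lem}\label{L:extend}
Let $I$ be an open interval without cuts that contains at least $H$ rows. Let $J$ be the set of letters occurring in these rows, and suppose that they are all parallel. Then the residue classes $A_j$ $(j\in J)$ of solutions $m$ of \eqref{e:par}, for $s\in I$, partition $\ZZ$. Moreover, $h_j\le H$ for all $j\in J$.
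\end{lem}

\begin{proof}
Each modulus $y_j=g_jh_j$ divides $pL$. Fix $z\in\ZZ$. We define $\sigma\colon\ZZ/p\ZZ\to\ZZ/pL\ZZ$ by the Chinese remainder theorem, as follows. Let $\ell$ be a prime with exponent $a$ in $p$ and exponent $b$ in $pL$. In base $\ell$, the lowest $a$ digits of $\sigma(m)\bmod\ell^b$ are those of $m\bmod\ell^a$, and the other $b-a$ digits are those of $z\bmod\ell^b$. Then $\sigma(m)\equiv m\pmod p$ and $\sigma(z)\equiv z\pmod{pL}$. Also, $\sigma^{-1}(A_j)$ is either empty or the whole class $A_j+p\ZZ$, whose modulus is $h_j$. Let $B$ be the set of $j\in J$ for which it is not empty.

The values of $m$ in row $e$ form the class $m_e=-q^{-1}e$ modulo $p$. For a row in $I$, a letter $j\in J$ occurs in it if and only if $m_e\in A_j+p\ZZ$. For $j\in B$, this is equivalent to $\sigma(m_e)\in A_j$. Exactly one $j\in J$ satisfies the last condition, since each point of the row carries exactly one letter. So every row in $I$ contains exactly one letter of $B$, and Lemma~\ref{L:count} gives $2^{|B|}\le H$.

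Consider the residue classes $\{e\in\ZZ: \sigma(m_e)\in A_j\}$, $j\in B$, where $m_e$ is given by the same formula for all $e$. They cover each of at least $H$ consecutive integers exactly once, and each class contains one of these integers. By (K6) they cover $\ZZ$, and none is redundant. By (K7), the least common multiple of their moduli $h_j$ is at most $H$. The cover is therefore exact on a full period, and hence on $\ZZ$.

Taking $m_e\equiv z\pmod p$ shows that $z$ lies in exactly one $A_j$. Finally, any given $j\in J$ belongs to $B$ if we choose $z\in A_j$, so $h_j\le H$.
\end{proof}

From now on we assume that $N\ge(4k)^{11}2^k$, and we put
\[
K=10k^2,\qquad\eta=12k^3K^2\,2^k/N,\qquad\varepsilon=K\eta .
\]
Since $120k^3K^4<(4k)^{11}$, we have $\eta\le\varepsilon\le1/(10K)$.

\begin{prop}\label{P:base}
Suppose that the base letter $i$ has frequency $\alpha\ge1/K$. There are a set $S$ of parallel letters, containing $i$, and a $(1/\alpha)$-periodic set $E\subset\RR$, of measure at most $\varepsilon$ per period, with the following properties. Here $\mu(t)$ is the number of marks of letters of $S$ in $(t-1,t]$.
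\begin{itemize}
\item[i)] If $t\notin E$, then $\mu(t)=\mu(t+1/\alpha)\le1$.
\item[ii)] If $t\notin E$ and an opposite letter of frequency at least $1/K$ is active at $\{\alpha t\}$, then $\mu(t)=0$.
\item[iii)] Any two marks of letters of $S$ are at distance at least $1-\varepsilon$.
\item[iv)] The parallel letters outside $S$ have total frequency at most $\eta$.
\item[v)] Every $j\in S$ satisfies $p_j\ge\alpha N/2^k$.
\end{itemize}
\end{prop}

\begin{proof}
The cuts divide $[0,1)$ into at most $3kK$ open intervals. We first add cuts so that no interval contains occurrences of both parallel and opposite letters.

Let $I$ be one of the intervals, containing $\rho$ rows. If $\rho<2k$, we cut at all its rows. Suppose $\rho\ge2k$. An active letter $j$ occurs in at most $\rho/h_j+1$ rows of $I$, and fills a proportion $1/g_j$ of each. Hence
\[
\rho\le k+\rho\sum_{j\text{ active}}1/y_j ,
\]
so some active letter $j$ has $y_j\le2k$.

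Let $j'$ be an active letter of the other type. The congruences \eqref{e:par} and \eqref{e:opp} can be solved simultaneously, by choosing first $m$ and then $n$. So $C_j\cap C_{j'}$ is a coset of $\Lambda_j\cap\Lambda_{j'}$, a subgroup of index at most $y_j$ in $\Lambda_{j'}$. Among any $y_j$ consecutive values of $pn-qm$ on $C_{j'}$, one is therefore attained on $C_j\cap C_{j'}$. No position carries two letters, so $j'$ occurs in fewer than $2k$ rows of $I$. We cut at these rows, for every such $j'$.

Fewer than $2k^2$ cuts have been added to each interval, so there are now at most $6k^3K$ intervals. Call an interval \emph{long} if it contains at least $KH$ rows. A long interval is \emph{parallel} or \emph{opposite} according to the letters occurring in it. Any other interval has length at most $2KH/q$ and, with its left endpoint, contains at most $2KH$ rows. Let $E_0$ be the complement of the long intervals in $[0,1)$. Its measure, and the proportion of rows lying in it, are both at most $12k^3K^2H/q=\eta$. Put $E=\{t:\{\alpha t\}\in E_0\}$. This set has measure at most $\eta/\alpha\le\varepsilon$ per period.

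Let $S$ be the set of letters occurring in long parallel intervals. Then $iv)$ holds. A letter with $h_j\le KH$ occurs in every long interval on which it is active. This applies to $i$, which has $h_i=1$ and is active on a set of measure $\alpha>\eta$; hence $i\in S$. By Lemma~\ref{L:extend}, it applies to all letters of $S$. Consequently $\mu(t)=0$ when $\{\alpha t\}$ lies in a long opposite interval. In a long parallel interval, the active letters of $S$ are exactly the letters that occur, so $\mu(t)=1$ by Lemma~\ref{L:extend}. This proves $i)$.

A letter $j$ as in $ii)$ has $h_j\le y_j\le1/\alpha_j\le K$. So any long interval on which it is active is opposite, which proves $ii)$.

If $u<u'<u+1$ are marks of letters of $S$, then $\mu\ge2$ on $[u',u+1)$. This interval lies in $E$ and is shorter than $1/\alpha$, so its length is at most $\varepsilon$. This proves $iii)$.

Lastly, let $j\in S$. We have $\alpha_j=x_jp/(qy_j)$, and $p/h_j$ is coprime to $q$ and to $y_j/h_j$. Thus $p/h_j$ divides $p_j$, and $p_j\ge p/H=\alpha N/2^k$.
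\end{proof}

\subsection{The decomposition}

\begin{proof}[Proof of Theorem~$\ref{T:long}$]
Let $1$ be a most frequent letter, so that $\alpha_1\ge1/k$. We distinguish two cases.

\medskip
\noindent\emph{Case 1: every letter opposite to $1$ has frequency less than $1/K$.}
Apply Proposition~\ref{P:base} with base letter $1$, and let $\theta$ be the total frequency of $S$. By $iv)$,
\begin{equation}\label{e:theta}
1-\theta\le\frac1{10k}+\varepsilon .
\end{equation}
Let $X_m$ be the number of marks of $S$ in $I_m=[t_1+m/\alpha_1,\ t_1+(m+1)/\alpha_1)$. Both endpoints of $I_m$ are marks of $S$. So $iii)$ shows that $\int_{I_m}\mu$ differs from $X_m$ by at most $\varepsilon$. It also shows that $\mu\le2$, so by $i)$ any two of these integrals differ by at most $2\varepsilon$. Since $4\varepsilon<1$, all the $X_m$ have the same value $X$, and $\theta=X\alpha_1$.

List the marks of $S$ in increasing order as $(u_r)$, with $u_0=t_1$. Then $u_{mX}=u_0+mX/\theta$. For $0\le l\le X$, both $u_{mX+l}-u_{mX}$ and $l/\theta$ lie in the interval
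\[
\bigl[\,l(1-\varepsilon),\ 1/\alpha_1-(X-l)(1-\varepsilon)\,\bigr].
\]
Its length is $(1-\theta+\theta\varepsilon)/\alpha_1\le\frac1{10}+2k\varepsilon<\frac18$. Hence
\begin{equation}\label{e:near}
|\theta(u_r-u_0)-r|<1/8\quad\text{for all $r$.}
\end{equation}
By Lemma~\ref{L:grid}, the projection on $S$ is a constant gap word. If $\theta=1$, we are done.

Otherwise, list the other marks in increasing order as $(v_r)$. Suppose $v_r\in(n-1,n)$, and define $a$ by $u_a<n-1<n<u_{a+1}$. By \eqref{e:near},
\[
\theta-\tfrac18<\theta(n-u_0)-a<1+\tfrac18 .
\]
There is exactly one mark between consecutive integers, so $n-a-r$ does not depend on $r$. The numbers
\[
(1-\theta)v_r-r=(1-\theta)(v_r-n)+(n-a-r)-(\theta n-a)
\]
therefore lie in an interval of length $2(1-\theta)+\frac14$, which is less than $\frac12$ by \eqref{e:theta}. By Lemma~\ref{L:grid}, the projection on the complement of $S$ is also a constant gap word.

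\medskip
\noindent\emph{Case 2: some letter $2$ opposite to $1$ has frequency at least $1/K$.}
By Lemma~\ref{L:pair}, $x\alpha_1+y\alpha_2=1$ with positive integers $x\le k$ and $y\le K$. Apply Proposition~\ref{P:base} to each of the base letters $1$ and $2$, using this relation for the other one. Call the resulting sets $S_1$ and $S_2$.

We first show that $S_1$ and $S_2$ are disjoint and carry almost all of the frequency. Suppose a letter $j$ is parallel to both $1$ and $2$, say $y'\alpha_j=x'\alpha_1$ and $y''\alpha_j=x''\alpha_2$. Then
\[
(xx''y'+yx'y'')\,\alpha_j=x'x''.
\]
Suppose instead that it is opposite to both, say $y'\alpha_j=1-x'\alpha_1$ and $y''\alpha_j=1-x''\alpha_2$. Then
\[
(xx''y'+yx'y'')\,\alpha_j=xx''+yx'-x'x''.
\]
In both situations $x'\le k$ and $x''\le K$, and $p_j$ divides the positive right-hand side. So $p_j\le2kK$. By $v)$, the letters of $S_1$ have $p_j\ge N/(k2^k)>2kK$; hence $S_1\cap S_2=\emptyset$. By \eqref{e:denominator}, the letters opposite to both $1$ and $2$ have total frequency at most $2k^2K2^k/N\le\eta$. Together with $iv)$, this gives
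\begin{equation}\label{e:mass}
\sum_{j\in S_1}\alpha_j+\sum_{j\in S_2}\alpha_j\ge1-3\eta>1-1/K .
\end{equation}

Next we locate the marks of $S_1$. Let $E$ and $\mu$ refer to the base letter $1$, and put $\theta=x\alpha_1$. Let $V$ be the set of real $t$ such that $2$ is not active at $\{\alpha_1t\}$. Explicitly,
\[
V=\bigl\{t:\{-\theta t-(1-\theta)t_2\}\ge1-\theta\bigr\}.
\]
The components of $V$ are intervals of length $1$, repeated with period $1/\theta$. The distance between consecutive components is $1/\theta-1\ge\alpha_2>\varepsilon$.

If $u$ is a mark of $S_1$, then $[u,u+1)\subset E\cup V$ by $ii)$. This interval meets $E$ in measure at most $\varepsilon$. It therefore meets exactly one component of $V$, and $u$ is within $\varepsilon$ of the left endpoint of that component. Call such a component \emph{occupied}. By $iii)$, distinct marks occupy distinct components.

On an unoccupied component, $\mu$ vanishes. On an occupied one, $\mu\ge1$ on a set of measure at least $1-\varepsilon>\varepsilon$, and hence at some point outside $E$. By $i)$, the set of occupied components is thus invariant under translation by multiples of $1/\alpha_1$. There are $x$ components per period $1/\alpha_1$. If $X\le x$ of them are occupied, then $S_1$ has total frequency $X\alpha_1$.

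By the same argument with $1$ and $2$ exchanged, $S_2$ has total frequency $Y\alpha_2$ for some integer $Y\le y$. Since $\alpha_1,\alpha_2\ge1/K$, inequality \eqref{e:mass} forces $X=x$ and $Y=y$. So $S_1$ and $S_2$ partition the alphabet, and all components are occupied. The marks of $S_1$ are then within $\varepsilon$ of the successive terms of a progression of difference $1/\theta$. Those of $S_2$ are within $\varepsilon$ of the successive terms of a progression of difference $1/(1-\theta)$. Lemma~\ref{L:grid} applies to both sets, and $\bw$ is decomposable.
\end{proof}

\begin{cor}\label{C:growth}
For $k\ge3$, there are only finitely many indecomposable recurrent balanced words on a given alphabet of $k$ letters. Their largest period $\Pi(k)$ satisfies
\[
2^k-1\le\Pi(k)<(4k)^{11}2^k .
\]
\end{cor}

\begin{proof}
Only the lower bound remains to be proved. By the classical theorem of Mirsky and Newman (see \cite{BFF}), a constant gap word on at least two letters has two letters of equal frequency. Hence $\bbf_k$ is indecomposable, and its period is $2^k-1$.
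\end{proof}

\begin{cor}\label{C:frequencies}
A recurrent balanced word on $k$ letters either has period less than $(4k)^{11}2^k$, or has the same letter frequencies as a colouring of a binary balanced word.
\end{cor}

\begin{proof}
A constant gap word has period at most $2^{k-1}$ by (K7). So if the first alternative fails, Theorem~\ref{T:long} gives exactly two constant gap projections, with total frequencies $\theta$ and $1-\theta$, say. Use them to colour a binary balanced word with frequencies $\theta$ and $1-\theta$.
\end{proof}

In contrast with (K2), the word itself need not be such a colouring, however long its period.

\begin{exa}\label{E:shuffle}
For $n\ge1$, let $\bw=\bigl((ab)^nc\,(ab)^{n+1}d\bigr)^\omega$, of period $4n+4$. The gaps of $a$ are $2$ and $3$, and the gaps $3$ recur alternately after $n$ and $n+1$ steps. These are the gaps of the sequence $\lfloor r(2+\frac{2}{2n+1})\rfloor$. The same holds for $b$, while $c$ and $d$ occur once per period. So $\bw$ is balanced by (K1).

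In a decomposition of $\bw$, a part containing $a$ or $b$ must occupy a multiple of $2n+1$ positions per period. The only possibility is $\{a,b\}$, $\{c,d\}$. But the letters of $\{c,d\}$ occur at distances $2n+1$ and $2n+3$, so the underlying binary word is not balanced. Thus the conjecture of \cite{BCDJL} fails on four letters if it is read as a statement about individual words rather than their frequencies.
\end{exa}

\section{Concluding remarks}

Theorem~\ref{T:almost} completely describes the recurrent balanced almost rich words on three or more letters. For arbitrary balanced words, Corollary~\ref{C:growth} shows that $\Pi(k)^{1/k}\to2$, but it does not determine $\Pi(k)$, and we have not tried to optimize the polynomial factor.

In view of Example~\ref{E:shuffle}, a natural form of the conjecture of Brauner \emph{et al.}\ is that $\Pi(k)=2^k-1$. By Theorem~\ref{T:almost}, this is the exact maximum among almost rich words. We have not proved it in general.

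\end{document}
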